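\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Alb}{Alb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[On the Severi inequality for a given Albanese degree]{On the Severi inequality for surfaces of a given Albanese degree: the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a minimal surface of general type and of maximal Albanese dimension. Assume that its Albanese map has degree $d\geq 2$ onto the image, and let $\ell$ be the least prime factor of $d$. We prove that $K_S^2\geq \frac{12(\ell-1)}{2\ell-1}\chi(\cO_S)$, and that this constant is optimal for every $d$ (Theorem \ref{main}). The inequality follows from a sharp comparison of the invariants of two surfaces related by a dominant rational map (Theorem \ref{main2}).
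\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $S$ be a minimal complex projective surface of general type and of maximal Albanese dimension (m.A.d.). Denote by $d$ its \emph{Albanese degree}, the degree of the Albanese map onto its image. We ask how small $K_S^2/\chi(\cO_S)$ can be when $d$ is given. The following is known.

\begin{itemize}
\item[I] For every $d$ the Severi inequality $K_S^2\geq 4\chi(\cO_S)$ holds (cf. \cite{Ma}, \cite{Pa}). Equality holds exactly when the canonical model of $S$ is a flat double cover of an abelian surface (cf. \cite{BPS1}, \cite{LZ}).
\item[II]
\begin{enumerate}
\item[(i)] If the Albanese map is not composed with an involution, for instance if $d$ is odd, then $K_S^2\geq \frac92\chi(\cO_S)$ (cf. \cite{LZ}, \cite{BPS2}).
\item[(ii)] If $d=1$, then $K_S^2\geq 6\chi(\cO_S)$, and this is sharp. This conjecture of Reid was recently proved by Du and Ling (cf. \cite{DL}).
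\end{enumerate}
\end{itemize}

Thus the optimal constant is $6$ for $d=1$, and easy examples show that it is $4$ for even $d$. To our knowledge it has not been determined in the literature for any odd $d\geq 3$. For a real number $t>1$ put
$$\lambda(t):=\frac{12(t-1)}{2t-1}=6-\frac{6}{2t-1},\qquad\text{so that}\qquad \frac{12}{\lambda(t)}=2+\frac1{t-1}.$$
A simple cyclic cover of degree $d$ of an abelian surface has $K^2=\lambda(d)\chi$. The same number is the limit, for large genus, of the slope bound for fibrations by cyclic covers in \cite{En}.

Our main result gives the optimal constant in all degrees.

\begin{Theorem}[Theorem \ref{alb}, Example \ref{eg}]\label{main}
Let $S$ be a minimal surface of general type and of m.A.d., with Albanese degree $d\geq 2$. Let $\ell$ be the least prime factor of $d$. Then
$$K_S^2\geq \frac{12(\ell-1)}{2\ell-1}\,\chi(\cO_S).$$
For every $d\geq 2$ the constant cannot be increased, even if the irregularity $q(S)\geq 2$ is also prescribed. It is attained when $d$ is a prime.
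\end{Theorem}

No assumption is made on the branch curve or on the curves contracted by the Albanese map. The theorem comes from a relative inequality, which applies to regular surfaces as well.

\begin{Theorem}[Theorem \ref{rel}, Example \ref{eg}]\label{main2}
Let $S\dashrightarrow T$ be a dominant rational map of degree $d\geq 2$ between minimal surfaces, where $T$ is of general type or of m.A.d. Let $\ell$ be the least prime factor of $d$. Then
$$K_S^2-dK_T^2\geq \lambda(\ell)\big(\chi(\cO_S)-d\chi(\cO_T)\big).$$
The constant $\lambda(\ell)$ is optimal for every $T$ and every $d$.
\end{Theorem}

Another comparison of this kind, for surfaces of general type, appears in \cite{Noe} Prop. 2.1.

It suffices to treat maps with primitive monodromy group, and we use two methods for them. The first is the Hodge index theorem on the surface of pairs of sheets, which goes back to Kulikov \cite{Ku}. The singularities are controlled by the specialization and blow-up procedure of Du and Ling \cite{DL}, whose local estimate we have to strengthen. This gives the constant $\lambda(d)$ when $d$ is a prime or the group is doubly transitive.

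The second method is a count of moduli. A map violating the inequality has many deformations, so its branch curve moves in a large family and has large genus. The local monodromies must then move few sheets. By a theorem of Liebeck and Saxl, the deformed map falls under the first method. This gives the constant $\lambda(\sqrt d)$ for every primitive group, which is enough because a composite $d$ has a prime factor $\leq\sqrt d$.

Section \ref{tool} fixes the notation and states the results that we quote. The two methods are carried out in Sections \ref{prime} and \ref{primitive}. Section \ref{last} contains the proofs of the main theorems and the examples.

\medskip
\textbf{Conventions:}

We work over $\CC$. Surfaces are projective, and $\equiv$ denotes numerical equivalence. For an integral curve $C$, $g(C)$ is its geometric genus.

On normal surfaces we use Mumford's pull-back and intersection product of $\mathbb{Q}$-Weil divisors (\cite{Mu}). They satisfy the projection formula and the Hodge index theorem, and the product is negative definite on the curves contracted by a birational morphism. On a disjoint union of normal surfaces, intersection numbers are summed over the components.

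For a permutation $\sigma$ of $d$ letters, $\ind(\sigma)$ is $d$ minus the number of orbits of $\sigma$. It is at least half the number of letters moved by $\sigma$.

\section{Definitions and known results}\label{tool}

\subsection{Covers and their monodromy}

\begin{Definition}\label{cover}
A \emph{cover} is a surjective morphism $f:Y\to T$ of degree $d\geq 2$ between smooth surfaces which contracts no $(-1)$-curve. We write $Y\to X\xrightarrow{\bar f}T$ for its Stein factorization, so that $Y$ is the minimal resolution of $X$. We denote by $R\equiv K_Y-f^*K_T$ and $R_X\equiv K_X-\bar f^*K_T$ the ramification divisors, and by $G_f\subset\mathfrak{S}_d$ the monodromy group. The components of $f_*R$ are the \emph{branch curves}. Put
$$\chi_f:=\chi(\cO_Y)-d\chi(\cO_T).$$
If $K_T$ is nef, let $\mu:Y\to S$ be the morphism to the minimal model, and put
$$v_f:=K_S^2-dK_T^2.$$
\end{Definition}

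Every non-trivial finite extension of $\CC(T)$ comes from a unique cover. The group $G_f$ is primitive if and only if this extension has no proper intermediate field. If $\sigma\in G_f$ is the local monodromy around a branch curve $B$, then $B$ has coefficient $\ind(\sigma)$ in $f_*R$.

\begin{Lemma}\label{basic}
Let $f:Y\to T$ be a cover with $K_T$ nef, and put $\bar K=\mu^*K_S$. Then
\begin{itemize}
\item[(i)] $R^2+2R\cdot f^*K_T=K_Y^2-dK_T^2\leq v_f$;
\item[(ii)] $0\leq\bar K\cdot R\leq v_f$;
\item[(iii)] $g(C)-1\leq \bar K\cdot C$ for every component $C$ of $R$.
\end{itemize}
\end{Lemma}
\begin{proof}
Assertion (i) holds because $K_Y^2\leq K_S^2$.

Since $Y$ dominates $T$, the divisor $K_S$ is nef. Put $N=f^*K_T$. As $N$ is nef, $\mu_*N$ is nef and $\mu^*\mu_*N-N$ is effective. From $K_S\equiv\mu_*R+\mu_*N$ we see that $\bar K-N$ is numerically equivalent to an effective divisor. Hence $\bar K\cdot N\geq N^2=dK_T^2$, and $\bar K\cdot R=K_S^2-\bar K\cdot N\leq v_f$. This proves (ii).

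For (iii) we may assume that $\bar C=\mu(C)$ is a curve, since otherwise $g(C)=0$. If $\bar C^2>0$, then $K_S\cdot\bar C\geq\mu_*R\cdot\bar C\geq\bar C^2$. The inequality $K_S\cdot\bar C\geq\bar C^2$ also holds if $\bar C^2\leq 0$. By adjunction, $2g(C)-2\leq 2K_S\cdot\bar C$.
\end{proof}

We need two facts on permutation groups. The second depends on the classification of finite simple groups.

\begin{Theorem}\label{groups}
Let $G\subset\mathfrak{S}_d$ be a transitive group.
\begin{itemize}
\item[(i)] \textup{(Burnside, \cite{DM} Sec. 3.5)} If $d$ is a prime and $G$ is not doubly transitive, then the letters can be identified with $\mathbb{F}_d$ so that
$$G=\{t\mapsto at+c\mid a\in\Gamma,\ c\in\mathbb{F}_d\}$$
for a subgroup $\Gamma\subset\mathbb{F}_d^*$.
\item[(ii)] \textup{(\cite{LS} Cor. 3)} If $G$ is primitive and does not contain the alternating group, then every $\sigma\neq1$ in $G$ moves at least $2(\sqrt d-1)$ letters. In particular $\ind(\sigma)\geq\sqrt d-1$.
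\end{itemize}
\end{Theorem}

\subsection{The surface of pairs}\label{pairs}

Let $f:Y\to T$ be a cover. Let $P$ be the normalization of the union of the components of $X\times_TX$ other than the diagonal. The first projection $p:P\to X$ is finite of degree $d-1$. The connected components $P_\Omega$ of $P$ correspond to the orbits $\Omega$ of $G_f$ on ordered pairs of distinct letters, and $P_\Omega$ has degree $|\Omega|/d$ over $X$. Let $D$ be the divisorial part of the scheme-theoretic inverse image in $P$ of the diagonal of $X\times X$.

Let $B$ be a branch curve with local monodromy $\sigma$. Over a general point of $B$, a cycle of $\sigma$ of length $e$ corresponds to a chart in which $\bar f(u,w)=(u,w^e)$. The pairs within this cycle form the $e-1$ branches $w'=\zeta w$ of $P$, where $\zeta^e=1$ and $\zeta\neq1$. On each of these branches $D$ is the reduced curve $w=0$. Therefore
\begin{equation}\label{push}
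p_*D=R_X,
\end{equation}
and the coefficient of $B$ in $(\bar f\circ p)_*(D|_{P_\Omega})$ is
\begin{equation}\label{nomega}
n_\Omega(\sigma):=\#\big(\{(i,j)\in\Omega\mid i,j\text{ lie in one cycle of }\sigma\}/\langle\sigma\rangle\big).
\end{equation}

Following \cite{DL} Sec. 2, put
$$M(f):=K_Y^2-c_2(Y)-K_Y\cdot f^*K_T+d\,c_2(T),\qquad \Phi(f):=M(f)+D^2.$$
By Noether's formula,
\begin{equation}\label{M}
-M(f)=12\chi_f-2R^2-3R\cdot f^*K_T.
\end{equation}
Since $f$ and $\bar f$ determine each other, we also write $M(\bar f)$ and $\Phi(\bar f)$.

\begin{Theorem}[\cite{DL} Lemmas 2.1, 2.2]\label{DL}
Let $X$ be a normal surface, and $\bar f:X\to T$ a finite morphism of degree $\geq 2$ onto a smooth surface.
\begin{itemize}
\item[(i)] If $X$ is smooth, then $\Phi(\bar f)\geq0$.
\item[(ii)] If $h:T\to\PP^2$ is a general linear projection of a fixed projective embedding of $T$, then $\Phi(h\circ\bar f)=\Phi(\bar f)$.
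\item[(iii)] Let $X\times C\to\PP^2\times C$ be a finite morphism over a smooth irreducible pointed curve $(C,0)$, with fibres $\varphi_t:X\to\PP^2$. Assume that $\varphi_t^*\cO(1)$ is independent of $t$. Then $\Phi(\varphi_0)\geq\Phi(\varphi_t)$ for very general $t\in C$.
\end{itemize}
\end{Theorem}

\subsection{Deformations of covers and of curves}

For a cover $f:Y\to T$, let $\mathcal{N}_f$ be the cokernel of the injection of tangent sheaves $\Theta_Y\to f^*\Theta_T$.

\begin{Theorem}[\cite{Ho}, \cite{Fl}, \cite{Se} Sec. 3.4]\label{kur}
The map $f$ has a semiuniversal deformation $\{f_t:Y_t\to T\}_{t\in W}$ with fixed target, over a germ of complex space $(W,0)$. The Kodaira--Spencer map identifies the tangent space of $W$ at $0$ with $H^0(\mathcal{N}_f)$, and $H^1(\mathcal{N}_f)$ is an obstruction space. In particular
$$\dim_0W\geq h^0(\mathcal{N}_f)-h^1(\mathcal{N}_f).$$
\end{Theorem}

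The Kodaira--Spencer map remains injective at all $t$ near $0$. Indeed, the sheaves $\mathcal{N}_{f_t}$ form a flat family, so the spaces $H^0(\mathcal{N}_{f_t})$ are the fibrewise kernels of a map $E^0\to E^1$ of vector bundles on $W$. The Kodaira--Spencer maps are dual to the fibres of a homomorphism $(E^0)^*\to\Omega^1_W$. This homomorphism is surjective at $0$, hence near $0$.

Now let $T$ be a smooth surface with $K_T$ nef, and fix a nef and big divisor $H$ on $T$. For an integral curve $B\subset T$, set $\epsilon(B)=1$ if $K_T\cdot B=0$ and $H\cdot B>0$, and set $\epsilon(B)=0$ otherwise. Put
$$\rho(B):=\max\{g(B)-1,0\}+\epsilon(B).$$

\begin{Lemma}\label{AC}
Let $V$ be an irreducible locally closed subset of the Hilbert scheme of $T$, parametrizing integral curves $B$ of a fixed geometric genus $g$. Then $\dim V\leq\rho(B)$.
\end{Lemma}
\begin{proof}
Only finitely many integral curves have $H\cdot B=0$, so we may assume $H\cdot B>0$. Let $\nu:\tilde B\to T$ be the normalization of a general member. The lemma of Arbarello and Cornalba (\cite{AC}, see also \cite{HM} Sec. 3.B) gives
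$$\dim V\leq h^0(\tilde B,\omega_{\tilde B}\otimes\nu^*\omega_T^{-1}).$$
The line bundle on the right has degree $\leq 2g-2$, so it has at most $g$ independent sections. If $K_T\cdot B>0$ and $g\geq1$, then $h^0(\nu^*\omega_T)\leq K_T\cdot B$, and by Riemann--Roch there are at most $g-1$.
\end{proof}

\section{Covers of prime degree and doubly transitive covers}\label{prime}

\subsection{The contribution of the singular points}

Du and Ling prove that $\Phi\geq0$, with a gain of $\frac23$ for each singular point of $X$ which is not a rational double point (\cite{DL} Prop. 3.1). We need a gain proportional to $K_X^2-K_Y^2$. Steps 1--3 below follow their proof, and the new estimate is in Step 4.

\begin{Proposition}\label{local}
Let $\bar f:X\to T$ be a finite morphism of degree $\geq2$ from a normal surface onto a smooth surface, and let $Y$ be the minimal resolution of $X$. Let $k\geq2$ be an integer such that every point of $X$ has multiplicity $\leq k$. Then
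$$\Phi(\bar f)\geq\frac{K_X^2-K_Y^2}{k-1}.$$
\end{Proposition}
\begin{proof}
By \cite{Za}, $X$ is resolved by finitely many normalized blow-ups of singular points. We use induction on the least number of such blow-ups. If $X$ is smooth, apply Theorem \ref{DL} (i). Otherwise let $x$ be the first centre of a shortest sequence, and let $m$ be its multiplicity, so that $2\leq m\leq k$.

\underline{Step 1}: Reduction to a general projection.

Take a very ample divisor $H$ on $T$ such that $\bar f^*H$ is very ample, and a general projection $h:T\to\PP^2$ defined by $H$. The map $h\circ\bar f$ is given by a triple of sections of $\bar f^*H$. Join this triple to a general triple by a line. The triples without common zero define finite morphisms to $\PP^2$. By Theorem \ref{DL} (ii) and (iii), we obtain a general linear projection $\varphi:X\to\PP^2$ with $\Phi(\bar f)\geq\Phi(\varphi)$.

Put $y=\varphi(x)$. The fibre over $y$ is cut out by two general hyperplanes through $x$. Hence $\fm_y\cO_{X,x}$ is a reduction of $\fm_x$, and $\varphi$ has local degree $m$ at $x$. By Bertini's theorem, $\varphi$ is \'etale at the other points $z_1,\dots,z_r$ of this fibre. Thus $\deg\varphi=m+r$.

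\underline{Step 2}: Blowing up $y$.

Let $T'\to\PP^2$ be the blow-up of $y$, with exceptional curve $L$. Let $\varphi':X'\to T'$ be the normalization of $T'$ in $\CC(X)$. The natural map $\beta:X'\to X$ is the normalized blow-up of $\fm_y\cO_X$, hence of the points $x,z_1,\dots,z_r$. Write
$$\varphi'^*L=Z+E_1+\dots+E_r,\qquad \beta^*K_X-K_{X'}=A-E_1-\dots-E_r,$$
where $E_j$ lies over $z_j$, while $Z$ and $A$ are supported over $x$. Then $\fm_x\cO_{X'}=\cO_{X'}(-Z)$.

Near $Z$ the map $\varphi'$ is finite of degree $m$. So $Z^2=-m$, and the points of $X'$ over $x$ have multiplicity $\leq m$. Thus the induction hypothesis applies to $\varphi'$. Put $b:=K_{X'}\cdot Z+m$, so that $A\cdot Z=m-b$.

The minimal resolution $Y'$ of $X'$ is obtained from $Y$ by $N+r$ blow-ups, for some $N\geq0$. We have $c_2(T')=c_2(\PP^2)+1$ and $K_{X'}\cdot\varphi'^*L=b-m-r$. Therefore
\begin{equation}\label{dM}
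M(\varphi)-M(\varphi')=2(N+r)+(b-m-r)-(m+r)=2N+b-2m.
\end{equation}
Moreover $K_{X'}^2=K_X^2+A^2-r$ and $K_{Y'}^2=K_Y^2-N-r$, so
\begin{equation}\label{dK}
(K_X^2-K_Y^2)-(K_{X'}^2-K_{Y'}^2)=-A^2-N\leq -A^2.
\end{equation}

\underline{Step 3}: $b\geq2m-2$.

Let $C$ be a general hyperplane section of $X$ through $x$. It is reduced, and $\beta^*C=C'+Z$, where $C'$ is a general member of a base point free system. So $C'$ is smooth, and $C'\to C$ is the normalization. By adjunction,
$$-2\chi(\cO_{C'})=(K_{X'}+C')\cdot C'=(K_X+C)\cdot C-b=-2\chi(\cO_C)-b.$$
Hence $\beta_*\cO_{C'}/\cO_C$ has length $b/2$. The functions in $\cO_{C,x}$ are constant on the scheme $C'\cap Z$, which has length $-Z^2=m$. It follows that $b/2\geq m-1$.

\underline{Step 4}: Comparison of the diagonal divisors.

Let $(P,p,D)$ and $(P',p',D')$ be the data of Sec. \ref{pairs} for $\varphi$ and $\varphi'$. There is a birational morphism $\tau:P'\to P$ with $p\circ\tau=\beta\circ p'$ and $\tau_*D'=D$. The divisor $V:=\tau^*D-D'$ is $\tau$-exceptional, and $D^2-D'^2=-V^2$.

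By the projection formula $p'_*\tau^*D$ is orthogonal to all $\beta$-exceptional curves, so it equals $\beta^*p_*D$. Using (\ref{push}) we get
$$U:=p'_*V=\beta^*R_X-R_{X'}=\beta^*K_X-K_{X'}+\varphi'^*L=A+Z.$$
In particular $-U^2=-A^2+2b-m$.

Each $\tau$-exceptional curve lies over a pair $(x_1,x_2)$ of points of $\varphi^{-1}(y)$. The pairs $(z_j,z_j)$ do not occur, since $\varphi$ is \'etale at $z_j$. Neither $D$ nor $D'$ has a point over a pair with $x_1\neq x_2$. Hence $V$ is supported over $(x,x)$.

Let $X_x$ be the connected component containing $x$ of the inverse image of a small ball around $y$. The part of $P'$ lying over $X_x\times X_x$ is finite of degree $m-1$ over $\beta^{-1}(X_x)$. Let $U'$ be the pull-back of $U$ to this part. Then $U'$ is $\tau$-exceptional, $U'^2=(m-1)U^2$ and $U'\cdot V=U^2$. By negative definiteness,
$$0\geq\Big(V-\frac{U'}{m-1}\Big)^2=V^2-\frac{U^2}{m-1}.$$
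Combining this with (\ref{dM}) and Step 3, we obtain
\begin{align*}
\Phi(\varphi)-\Phi(\varphi')&\geq b-2m+\frac{-A^2+2b-m}{m-1}\\
&\geq-2+\frac{3m-4}{m-1}+\frac{-A^2}{m-1}=\frac{m-2}{m-1}+\frac{-A^2}{m-1}\geq\frac{-A^2}{k-1}.
\end{align*}
The proposition now follows from (\ref{dK}) and the induction hypothesis.
\end{proof}

\subsection{The inequality}

\begin{Lemma}\label{hodge}
Let $f:Y\to T$ be a cover of degree $d$. If $d$ is a prime or $G_f$ is doubly transitive, then $D^2\leq R_X^2/(d-1)$.
\end{Lemma}
\begin{proof}
We first show that for every $\sigma\in G_f$ and every orbit $\Omega$,
\begin{equation}\label{bal}
n_\Omega(\sigma)=\frac{|\Omega|}{d(d-1)}\ind(\sigma).
\end{equation}
We have $\sum_\Omega n_\Omega(\sigma)=\ind(\sigma)$ and $\sum_\Omega|\Omega|=d(d-1)$. So it suffices to see that $n_\Omega(\sigma)$ and $|\Omega|$ do not depend on $\Omega$. If $G_f$ is doubly transitive, there is only one orbit.

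Otherwise $G_f$ is as in Theorem \ref{groups} (i), and the orbits are the sets $\{(i,j)\mid j-i\in u\Gamma\}$ with $u\in\mathbb{F}_d^*$. Choose the origin of $\mathbb{F}_d$ so that $\sigma$ is either a translation or a multiplication. The multiplications by $\mathbb{F}_d^*$ normalize $\langle\sigma\rangle$ and permute the orbits $\Omega$ transitively. This proves (\ref{bal}).

Put $D_0=D-\frac1{d-1}p^*R_X$. By (\ref{nomega}) and (\ref{bal}), the push-forward of $D_0|_{P_\Omega}$ to $T$ is zero. So on each $P_\Omega$ the divisor $D_0$ is orthogonal to the pull-back of an ample divisor of $T$. By the Hodge index theorem and (\ref{push}),
$$0\geq D_0^2=D^2-\frac{R_X^2}{d-1}.\qedhere$$
\end{proof}

\begin{Theorem}\label{sharp}
Let $f:Y\to T$ be a cover of degree $d$. Assume that $d$ is a prime or that $G_f$ is doubly transitive. Then
$$12\chi_f\leq\Big(2+\frac1{d-1}\Big)R^2+3R\cdot f^*K_T.$$
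If moreover $K_T$ is nef, then $v_f\geq\lambda(d)\chi_f$.
\end{Theorem}
\begin{proof}
The multiplicity of a point of $X$ is at most the local degree of $\bar f$ there, hence at most $d$. Also $R_X^2-R^2=K_X^2-K_Y^2$. By Lemma \ref{hodge} and Proposition \ref{local} with $k=d$,
$$-M(f)=D^2-\Phi(f)\leq\frac{R_X^2-(K_X^2-K_Y^2)}{d-1}=\frac{R^2}{d-1}.$$
In view of (\ref{M}), this is the first assertion. If $K_T$ is nef, then $R\cdot f^*K_T\geq0$, and Lemma \ref{basic} (i) gives
$$12\chi_f\leq\Big(2+\frac1{d-1}\Big)(R^2+2R\cdot f^*K_T)\leq\Big(2+\frac1{d-1}\Big)v_f.\qedhere$$
\end{proof}

\section{Primitive covers}\label{primitive}

\subsection{Moving the branch curves}

\begin{Proposition}\label{move}
Let $f:Y\to T$ be a cover with $K_T$ nef, and let $H$ be a nef and big divisor on $T$. Then there is a cover $f':Y'\to T$ such that
\begin{itemize}
\item[(i)] the numbers $d$, $\chi_f$, $v_f$ and $R\cdot f^*H$ are the same for $f$ and $f'$;
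\item[(ii)] $G_{f'}$ contains a conjugate of $G_f$;
\item[(iii)] the branch curves $B_1,\dots,B_s$ of $f'$ satisfy $\sum_j\rho(B_j)\geq12\chi_f-2v_f$.
\end{itemize}
\end{Proposition}
\begin{proof}
We find $f'$ in the family $\{f_t\}_{t\in W}$ of Theorem \ref{kur}, where $W$ is taken connected and sufficiently small.

\underline{Step 1}: $\dim_0W\geq12\chi_f-2v_f$.

The sheaf $\mathcal{N}_f$ is supported on $R$, so $h^0(\mathcal{N}_f)-h^1(\mathcal{N}_f)=\chi(f^*\Theta_T)-\chi(\Theta_Y)$. By Riemann--Roch and Noether's formula, this equals
\begin{align*}
&\tfrac12f^*K_T\cdot(f^*K_T+K_Y)-d\,c_2(T)-K_Y^2+c_2(Y)\\
&\qquad=12\chi_f-2(K_Y^2-dK_T^2)+\tfrac12R\cdot f^*K_T.
\end{align*}
Now apply Lemma \ref{basic} (i).

\underline{Step 2}: Every $f_t$ is a cover satisfying (i) and (ii).

The divisor $K_Y$ is non-negative on the curves contracted by $f$. So for a sufficiently ample divisor $H_0$ on $T$, the divisor $L=K_Y+f^*H_0\equiv R+f^*(K_T+H_0)$ is nef and big. By the base point free theorem, $nL$ is globally generated for some $n\geq1$. By Kawamata--Viehweg vanishing, $nL$ has no higher cohomology. Its sections therefore extend, and $n(K_{Y_t}+f_t^*H_0)$ is globally generated and big for $t$ near $0$. It follows that the surface $Y_t$ is projective and that $f_t$ contracts no $(-1)$-curve.

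The numbers $d$, $\chi_f$ and $R\cdot f^*H$ are topological invariants of the family. The number $v_f$ is constant by the invariance of plurigenera (\cite{Ii}). This gives (i).

Choose finitely many loops in $T$, over which $f$ is \'etale, whose monodromies generate $G_f$. Their union is compact. So for $t$ near $0$ the map $f_t$ is \'etale over these loops, with the same monodromies. This gives (ii).

\underline{Step 3}: The branch divisor depends on $\dim_0W$ parameters.

Let $U$ be the smooth locus of a component of $W_{\mathrm{red}}$ of dimension $w=\dim_0W$. Let $F:\mathcal{Y}\to T\times U$ be the total map of the family over $U$. The push-forward of the ramification divisor of $F$ is a divisor on $T\times U$, whose restriction to $T\times\{t\}$ is $(f_t)_*R_t$. It defines a holomorphic map $\gamma$ from $U$ to the Hilbert scheme of $T$. We claim that $\gamma$ has rank $w$ at some point.

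Suppose not. Then $\gamma$ is constant, with value $B$ say, on an embedded disc $\Delta\subset U$. For $t\in\Delta$, the Stein factorization $X_t\to T$ is \'etale over $T\setminus B$ by purity of the branch locus. As $Y_t\to X_t$ is the minimal resolution, $f_t$ is \'etale there too. Hence over $(T\setminus B)\times\Delta$ the map $F$ is an unramified covering, pulled back from $T\setminus B$.

Fix $t_0\in\Delta$. A normal finite covering is determined by its restriction to the complement of a divisor. So the Stein factorization of $\mathcal{Y}|_\Delta\to T\times\Delta$ is $X_{t_0}\times\Delta$. We obtain a bimeromorphic map $\psi:\mathcal{Y}|_\Delta\dashrightarrow Y_{t_0}\times\Delta$ over $X_{t_0}\times\Delta$.

For $t$ outside a discrete subset of $\Delta$, the fibre over $t$ of the graph of $\psi$ is the graph of $\psi_t:Y_t\dashrightarrow Y_{t_0}$. The map $\psi_t$ is an isomorphism, since both surfaces are minimal resolutions of $X_{t_0}$. Near such a fibre the two projections from the graph of $\psi$ are finite and bimeromorphic, hence they are isomorphisms. Thus the family of maps over $\Delta$ is trivial near $t$. This contradicts the injectivity of the Kodaira--Spencer map, and the claim follows.

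\underline{Step 4}: Choice of $f'$.

The effective divisors on $T$ of a given degree form a finite union of constructible sets of the form
$$\Big\{\sum_jn_jB_j\ \Big|\ B_j\in V_j\Big\},$$
where the $n_j$ are positive integers and the $V_j$ are as in Lemma \ref{AC}. Here the curves $B_j$ are required to be distinct. By that lemma, such a set has dimension $\leq\sum_j\rho(B_j)$. By Step 3, $\gamma(U)$ meets one of these sets which has dimension $\geq w$. Take $f'=f_t$ with $\gamma(t)$ in that set. Then (iii) follows from Step 1.
\end{proof}

\subsection{The inequality}

\begin{Theorem}\label{prim}
Let $f:Y\to T$ be a cover of degree $d$ with $G_f$ primitive. Assume that $T$ is minimal, and of general type or of m.A.d. Then $v_f\geq\lambda(\sqrt d)\chi_f$.
\end{Theorem}
\begin{proof}
The divisor $K_T$ is nef. Put $c=2+\frac1{\sqrt d-1}$. We have to prove that $12\chi_f\leq c\,v_f$. Let $H$ be a nef and big divisor on $T$, and let $f':Y'\to T$ and $B_1,\dots,B_s$ be as in Proposition \ref{move}. We claim that
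\begin{equation}\label{err}
12\chi_f\leq c\,v_f+\sum_j\epsilon(B_j).
\end{equation}

The group $G_{f'}$ is primitive. If it contains the alternating group, then either $d\in\{2,3\}$ or $G_{f'}$ is doubly transitive. Theorem \ref{sharp} applied to $f'$ then gives (\ref{err}), because $v_f\geq0$.

Otherwise, by Theorem \ref{groups} (ii), the local monodromy $\sigma_j$ around $B_j$ has index $\geq\sqrt d-1$. Let $R'$ be the ramification divisor of $f'$, and let $\bar K'$ be the pull-back to $Y'$ of the canonical divisor of its minimal model. For an integral curve $C\subset Y'$ dominating $B_j$, let $e_C$ be the ramification index and $n_C$ the degree of $C\to B_j$. Then $\ind(\sigma_j)=\sum_C(e_C-1)n_C$. If $e_C>1$, the Hurwitz formula and Lemma \ref{basic} (iii) give
$$n_C\max\{g(B_j)-1,0\}\leq\max\{g(C)-1,0\}\leq\bar K'\cdot C.$$
Multiply by $e_C-1$, and sum over $C$ and $j$. Since $\bar K'$ is nef, Lemma \ref{basic} (ii) yields
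$$(\sqrt d-1)\sum_j\max\{g(B_j)-1,0\}\leq\bar K'\cdot R'\leq v_f.$$
Together with Proposition \ref{move} (iii), this proves (\ref{err}).

If $T$ is of general type, take $H=K_T$. Then all $\epsilon(B_j)$ vanish, and the theorem follows.

Assume now that $T$ is of m.A.d. Since $\epsilon(B_j)\leq H\cdot B_j$, inequality (\ref{err}) implies
\begin{equation}\label{err2}
12\chi_f\leq c\,v_f+R\cdot f^*H.
\end{equation}
We remove the last term by Pardini's covering trick (\cite{Pa}). Let $a:T\to\Alb(T)$ be the Albanese map, let $q=q(T)$, and let $H_0$ be an ample divisor on $\Alb(T)$. For a prime $n>d$, let $f_n:Y_n\to T_n$ and $a_n:T_n\to\Alb(T)$ be the base changes of $f$ and $a$ by multiplication by $n$.

The surface $T_n$ is connected and minimal, and it is \'etale of degree $n^{2q}$ over $T$. This degree is prime to $|G_f|$. So $Y_n$ is connected, and $f_n$ is a cover with monodromy group $G_f$. The divisor $H_n=a_n^*H_0$ is nef and big, and $n^2H_n$ is numerically equivalent to the pull-back of $a^*H_0$. Apply (\ref{err2}) to $f_n$ and $H_n$, and divide by $n^{2q}$. We get
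$$12\chi_f\leq c\,v_f+\frac{R\cdot f^*a^*H_0}{n^2}.$$
Letting $n\to\infty$ completes the proof.
\end{proof}

\section{The Albanese map}\label{last}

\subsection{Maps of arbitrary degree}

\begin{Theorem}\label{rel}
Let $S\dashrightarrow T$ be a dominant rational map of degree $d\geq2$ between minimal surfaces, where $T$ is of general type or of m.A.d. Let $\ell$ be the least prime factor of $d$. Then
$$K_S^2-\lambda(\ell)\chi(\cO_S)\geq d\big(K_T^2-\lambda(\ell)\chi(\cO_T)\big).$$
\end{Theorem}
\begin{proof}
Choose a maximal chain of fields $\CC(T)=F_0\subset F_1\subset\dots\subset F_r=\CC(S)$, and let $T_i$ be the minimal model of $F_i$. Each $T_i$ is of general type or of m.A.d. The extension $F_i/F_{i-1}$ defines a cover $f_i$ of $T_{i-1}$ with primitive monodromy group, whose degree $d_i$ divides $d$.

If $d_i$ is a prime, then $d_i\geq\ell$, and we use Theorem \ref{sharp}. Otherwise $\sqrt{d_i}\geq\ell$, and we use Theorem \ref{prim}. Since $\lambda$ is increasing and $v_{f_i}\geq0$, in both cases $v_{f_i}\geq\lambda(\ell)\chi_{f_i}$. In other words,
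$$K_{T_i}^2-\lambda(\ell)\chi(\cO_{T_i})\geq d_i\big(K_{T_{i-1}}^2-\lambda(\ell)\chi(\cO_{T_{i-1}})\big).$$
The theorem follows by combining these $r$ inequalities.
\end{proof}

\begin{Theorem}\label{alb}
Let $S$ be a minimal surface of general type and of m.A.d., with Albanese degree $d\geq2$. Let $\ell$ be the least prime factor of $d$. Then $K_S^2\geq\lambda(\ell)\chi(\cO_S)$.
\end{Theorem}
\begin{proof}
Let $T$ be the minimal model of the Albanese image of $S$. The map $T\to\Alb(S)$ factors through $\Alb(T)$, so the Albanese map of $T$ is birational onto its image. If $T$ is of general type, then $K_T^2\geq6\chi(\cO_T)\geq\lambda(\ell)\chi(\cO_T)$ by \cite{DL} Thm. 1.1. Otherwise $T$ is an abelian surface or an elliptic surface of m.A.d., and $K_T^2=\chi(\cO_T)=0$. In both cases Theorem \ref{rel} gives the result.
\end{proof}

\subsection{An example and remarks}

\begin{Example}\label{eg}
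Let $T$ be a smooth surface with $K_T$ nef, and let $L$ be a very ample divisor on $T$. Write $d=\ell e$, where $\ell$ is the least prime factor of $d$. Let
\begin{itemize}
\item $\pi:T'\to T$ be the simple cyclic cover of degree $e$ branched along a smooth member of $|eL|$ (the identity if $e=1$);
\item $S_m\to T'$, for $m\geq1$, be the simple cyclic cover of degree $\ell$ branched along a smooth member of $|\ell m\pi^*L|$;
\item $f:S_m\to T$ be the composite map, of degree $d$.
\end{itemize}
Then $K_{S_m}\equiv f^*\big(K_T+(e-1+(\ell-1)m)L\big)$ is ample, and
$$f_*\cO_{S_m}\cong\bigoplus_{0\leq i<e,\ 0\leq j<\ell}\cO_T\big(-(i+jm)L\big).$$
Hence
$$K_{S_m}^2=d(\ell-1)^2m^2L^2+O(m),\qquad \chi(\cO_{S_m})=\frac{d(\ell-1)(2\ell-1)}{12}m^2L^2+O(m).$$
So both $v_f/\chi_f$ and $K_{S_m}^2/\chi(\cO_{S_m})$ tend to $\lambda(\ell)$. This shows that the constant in Theorem \ref{main2} is optimal.

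By Kodaira vanishing, $q(S_m)=q(T)$. The branch curve of $S_m\to T'$ is ample, so it meets the ramification curve of $\pi$ when $e>1$. Hence, for any $e$, some point of $T$ has exactly one preimage under $f$. Therefore $f$ does not factor through a non-trivial \'etale cover of $T$, and $\Alb(S_m)\to\Alb(T)$ is an isomorphism.

Now take for $T$ an abelian surface if $q=2$, and a smooth complete intersection of ample divisors in an abelian variety of dimension $q$ if $q>2$. Then $S_m$ has irregularity $q$ and Albanese degree $d$. This shows that the constant in Theorem \ref{main} is optimal. If $T$ is abelian and $d=\ell$, the terms $O(m)$ vanish, and $K_{S_m}^2=\lambda(d)\chi(\cO_{S_m})$.
\end{Example}

We close with two remarks.

(1) The proof of Theorem \ref{alb} gives more when the Albanese map has no non-trivial factorization. In that case $K_S^2\geq\lambda(\sqrt d)\chi(\cO_S)$, and $K_S^2\geq\lambda(d)\chi(\cO_S)$ if $d$ is a prime or the monodromy group is doubly transitive.

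(2) We do not know whether $K_S^2\geq\lambda(d)\chi(\cO_S)$ holds for every primitive monodromy group. Equality (\ref{bal}) fails already for $\mathfrak{S}_3\wr\mathfrak{S}_2$ in its product action on $9$ letters. Theorems \ref{main} and \ref{main2} do not depend on this question.

\end{document}
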